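# The threshold for multiple shadows of distorted static black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how large the celestial sphere must be for a weakly distorted Schwarzschild black hole to cast multiple shadows. Let the external field have amplitude $\epsilon$ and highest multipole order $N$. For any fixed observer and small $\epsilon$, we prove that the shadow is a single disc if the radius of the celestial sphere is below $c\,\epsilon^{-1/N}$, and has infinitely many components if it is above $C\epsilon^{-1/N}$. The only field excluded is the positive quadrupole. For a negative quadrupole, the images therefore appear before the previously proposed condition is met. They come from a different mechanism, which reflects photons without any forbidden region. The same mechanism gives disconnected shadows for negative quadrupoles and for octupoles of arbitrary strength.

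## I. Introduction

Horizon-scale imaging [1] has made the black hole shadow an observational probe of strong gravity. An isolated Schwarzschild or Kerr black hole casts a single dark disc. In the presence of other sources the shadow can split into many pieces. This has been found for black hole pairs [2,3], scalar hair [4], surrounding rings [5] and magnetic fields [6], and is reviewed in [7]. The evidence comes mostly from ray tracing, supported in [3] by a symbolic description of the orbits. Chaotic planar scattering has been proved for three or more extremal dilaton black holes at special couplings [8].

The distorted black holes of Geroch and Hartle [9,10] describe the effect of external matter by exact vacuum solutions. They are valid in a finite region, which is bounded in lensing problems by a celestial sphere of radius $x_{cs}$. Abdolrahimi, Mann and Tzounis [11] found a second image numerically for an octupole distortion, and asked whether there are more. Related numerical studies include [12,13].

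The closest work to ours is that of Grover, Kunz, Nedkova, Wittig and Yazadjiev [14]. For a negative quadrupole and an equatorial observer, they found a hierarchy of images and traced it to photons that bounce off an outer forbidden region. They proposed the sufficient condition
$$\eta_{cs}\le|\eta|\le\min(\eta_1,\eta_o)\tag{1}$$
on the impact parameter $\eta$. Here $\eta_{cs}$, $\eta_1$ and $\eta_o$ are the values of the effective potential on the equator of the celestial sphere, at the inner light ring and at the observer. They left open whether other mechanisms exist, and conjectured that multiple shadows are a general sign of a second gravitational source. The criterion describes which regions a photon can reach. It does not prove that the shadow is disconnected, or count the components.

Our aim is to prove such statements for general multipoles. Theorem 1 shows that, for weak fields, the change from one component to infinitely many takes place at $x_{cs}$ of order $\epsilon^{-1/N}$, for an observer in any position. For the quadrupole $a_2=-\epsilon$, condition (1) requires $\epsilon x_{cs}^2\gtrsim\frac12\ln(1/\epsilon)$, whereas we need only $\epsilon x_{cs}^2\ge C^2$. Theorem 2 gives disconnected shadows with no restriction on the field strength.

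The mechanism acts on photons with $\eta=0$, which have no forbidden region. The part of the metric that is quadratic in the external field creates valleys in the refractive index. A photon that runs deep into a valley comes back almost along its own path.

Several tools are borrowed. These are the description of shadows by invariant manifolds [15], the persistence of the trapped set [16,17], the Gauss–Bonnet theorem in optical geometry [18], the focusing argument of Hawking and Penrose [19], and the construction of symmetric orbits from perpendicular crossings [20].

Sections II and III introduce the solution and its geodesic equations. Section IV defines the shadow and describes its primary component. In Section V we construct the returning photon orbits, and in Section VI we prove the two theorems. The estimates for the valleys are derived in the Appendix.

## II. Distorted Schwarzschild black hole

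For unit mass the metric is [10]
$$g=-\frac{x-1}{x+1}e^{2U}dt^2+(x+1)^2e^{-2U}\Big[e^{2\gamma}\Big(\frac{dx^2}{x^2-1}+d\theta^2\Big)+\sin^2\theta\,d\varphi^2\Big].\tag{2}$$
With $y=\cos\theta$, $R=\sqrt{x^2+y^2-1}$ and Legendre polynomials $P_n=P_n(xy/R)$,
$$U=\sum_{n=1}^Na_nR^nP_n,$$
$$\gamma=\sum_{n,k=1}^N\frac{nk\,a_na_k}{n+k}R^{n+k}(P_nP_k-P_{n-1}P_{k-1})+\sum_{n=1}^Na_n\sum_{k=0}^{n-1}\big[(-1)^{n-k+1}(x+y)-x+y\big]R^kP_k .$$
The horizon is at $x=1$. We drop the monopole, which only changes the units of time and length. We assume $a_N\ne0$ and the balance condition $\sum a_{2n+1}=0$. Then $N\ge2$, and $\gamma$ vanishes on the axis.

Both $U$ and $\gamma$ are polynomials in $x$ and $y$, and the part of $\gamma$ linear in the moments has degree at most $N-1$ in $x$. The leading terms of $U$ and $\gamma$ are $x^Nu(\theta)$ and $x^{2N}f(\theta)$, where
$$u=a_NP_N(\cos\theta),\qquad f=\tfrac N2a_N^2\big[P_N(\cos\theta)^2-P_{N-1}(\cos\theta)^2\big].$$
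They define a Weyl vacuum solution without a black hole, regular at $r=0$:
$$g=-e^{2U}dt^2+e^{-2U}\big[e^{2\gamma}(dr^2+r^2d\theta^2)+r^2\sin^2\theta\,d\varphi^2\big],\qquad U=r^Nu,\quad\gamma=r^{2N}f.\tag{3}$$
We call it the *limit solution*. With $G=N^2u^2+u'^2>0$, its field equations give
$$f'=\sin\theta\,\big[2Nuu'\sin\theta-(N^2u^2-u'^2)\cos\theta\big],\tag{4}$$
$$4N^2f^2+f'^2=G^2\sin^2\theta,\qquad f''+4N^2f=-G.\tag{5}$$

A *valley floor* is an angle $\theta_v$ with $f'(\theta_v)=0$ and $f(\theta_v)<0$. Floors exist, because $f<0$ at the zeros of $u$.

Every floor is a nondegenerate minimum. By symmetry we may take $\theta_v\le\pi/2$. Let $\theta_a\ge0$ be the last zero of $f$ before it, and put $\phi=2N(\theta-\theta_a)$. The function $f'\sin\phi-2Nf\cos\phi$ vanishes at $\theta_a$ and has derivative $-G\sin\phi$. If $\phi\le\pi/2$ at $\theta_v$, this function would be both negative and nonnegative there. Hence $\theta_v>\pi/(4N)$, and (5) gives
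$$f''(\theta_v)=G\,(2N\sin\theta_v-1)>0 .$$

## III. Geodesic equations

Null geodesics project to geodesics of the optical metric, which we call *rays*. With $x=e^s+\frac14e^{-s}$ this metric is
$$d\sigma^2=e^{2\lambda}(ds^2+d\theta^2)+h^2d\varphi^2,\qquad e^\lambda=\sqrt{\frac{(x+1)^3}{x-1}}\,e^{\gamma-2U},\qquad h=e^{\lambda-\gamma}\sin\theta .$$
The horizon lies at infinite optical distance. The limit solution has the same form, with $r=e^s$ and $\lambda=s+\gamma-2U$. In both cases
$$\lambda=e^{2Ns}f(\theta)+O\big(e^{(2N-1)s}\big)\qquad(s\to\infty),\tag{6}$$
and the expansion may be differentiated.

The impact parameter $\eta=p_\varphi$ is conserved, the allowed region is $h\ge|\eta|$, and
$$\frac{dp_s}{d\sigma}=\lambda_s\Big(1-\frac{\eta^2}{h^2}\Big)+\frac{h_s}{h}\,\frac{\eta^2}{h^2}.\tag{7}$$
Where $\lambda_s$ and $h_s/h$ are both positive, outgoing rays stay outgoing. Both are negative in a layer $1<x\le x_-$, so every ingoing ray in that layer falls into the black hole.

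Rays with $\eta=0$ are *meridional*. For them we let $\theta$ run over a full circle. Denoting by a dot the derivative with respect to Euclidean length in the $(s,\theta)$ plane, we have
$$\dot s=\cos\alpha,\qquad\dot\theta=\sin\alpha,\qquad\dot\alpha=\lambda_\theta\cos\alpha-\lambda_s\sin\alpha.\tag{8}$$
The curvature form of the meridional surface is $-\Delta\lambda\,ds\,d\theta$. By (5) and (6), it is positive for large $s$.

A ray is *simple* if it has no self-intersections. Crossings of meridional rays are transversal, so they persist under perturbation. We also use the following standard consequence of Sturm's comparison theorem.

**(S)** Two distinct rays close enough to a compact meridional segment cross at most once if the segment has no pair of conjugate points. They cross at least once if it has such a pair in its interior.

## IV. The local shadow

Place a static observer at $(x_o,\theta_o)$ and the celestial sphere at $x_{cs}>\max(x_o,3)$. The *shadow* is the open set of directions whose rays fall into the black hole without reaching $x=x_{cs}$.

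In the rest of this section $a_n=\epsilon\hat a_n$, with the $\hat a_n$ fixed and $\epsilon>0$ small.

**Near zone.** Fix $x_-<\min(x_o,2)$ and $X>\max(x_o,3)$. On $x_-\le x\le X$ the metric tends smoothly to Schwarzschild as $\epsilon\to0$. The Schwarzschild rays on the photon sphere form a compact normally hyperbolic invariant manifold [17]. If $\vartheta$ is the angle between a ray and the outward direction, its stable manifold is
$$\cos\vartheta=(2-x)\sqrt{(x+7)/(x+1)^3}.$$
This meets the sky of every observer transversally in a circle.

We use the persistence theorem [16]. Under a $C^1$-small change of the flow, such a manifold and compact pieces of its stable and unstable manifolds persist and stay $C^1$-close. Every forward orbit that remains in a small fixed neighbourhood lies on the stable manifold.

The directions trapped in $x_-\le x\le X$ therefore form a Jordan curve $\mathcal E$. Reaching $x_-$ first and reaching $X$ first are both open conditions. Hence the rays on one side of $\mathcal E$ fall in directly, forming the *primary shadow*, and those on the other side reach $x=X$.

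**Far zone.** Put $r=\epsilon^{1/N}e^s$ and multiply the optical metric by $\epsilon^{2/N}$. By Section II, it converges smoothly on compact subsets of $r>0$ to that of the limit solution with moment $\hat a_N$.

**Matching.** For $x\ge3$ and $r\le1$ we have $\lambda_\theta=O(r^N)$, and both $\lambda_s$ and $h_s/h$ equal $(x-2)/\sqrt{x^2-1}+O(r^N)$. Choose $c$ so small that both exceed $1/4$ for $x\ge3$, $r\le c$. Let $\Sigma$ be the sphere $r=c$. By (7), a ray that is outgoing in this region continues to $\Sigma$ and crosses it transversally. Along it the geodesic equations give
$$\frac{d\sin\vartheta}{ds}\le-\frac14\sin\vartheta+|\lambda_\theta|.\tag{9}$$

**(M)** As $\epsilon\to0$, the position and direction on $\Sigma$ of rays running out from $x=X$ approach, uniformly, those of rays of the limit solution that start at the origin.

Indeed, a limit ray that missed the origin when traced backwards would have a turning point in $0<r\le c$, and so would the rays approximating it.

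## V. Returning photon orbits

All rays in this section are meridional. Lemmas 1 and 2 hold for both (2) and (3), with moments of any size. The letter $K$ denotes positive constants.

### A. Reflection in the valleys

Fix a floor $\theta_v$ and write $I_j=[\theta_v-j\delta,\theta_v+j\delta]$.

**Lemma 1.** *For every sufficiently small $\delta$, and then every sufficiently large $s_0$, the following holds for rays that cross $s=s_0$ outwards with data $(\theta,\alpha)$, $\theta\in I_1$.*

*(a) For each $\theta$, exactly one angle $\alpha=b(\theta)$ gives a ray that is outgoing forever. This ray stays in $I_1$ and reaches $s=\infty$ with finite optical length $\ell(\theta)$. The function $b$ is analytic, and $\ell'=-e^\lambda\sin b$.*

*(b) Every other ray is simple, rises to a single apex $s=T$, and returns to $s_0$ within $I_3$. Let $(\theta^*,\alpha^*)$ be the data of the reversed returning branch. Then $\theta^*-\theta$ has the sign of $\alpha-b(\theta)$. There is $\kappa>0$ such that, for $T\ge s_0+1$,*
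$$|\theta^*-\theta|+|\alpha^*-\alpha|\le Ke^{-\kappa T},\tag{10}$$
$$|\theta^*-\theta|\ge K^{-1}e^{-T/\kappa},\qquad|\alpha-b(\theta)|\le K\exp\big(-e^{2NT}/K\big).\tag{11}$$

*We call a ray **lost** if it is eventually of type (a). A segment of type (b) is a **hairpin**, and the region it encloses in $s>s_0+1$ is its **tip**.*

*(c) The total curvature of the tip tends to $\pi$ as $T\to\infty$. Suppose the hairpin lies in $I_1$ and $T>s_0+1$. A ray segment disjoint from it, with endpoints outside $\{s>s_0,\ \theta\in I_3\}$, meets neither the tip nor the lost ray issuing from the apex.*

The proof is in the Appendix. Estimate (10) is the reflection mechanism: a ray close to a lost ray is either lost itself, or comes back close to the same path.

### B. Lost rays

**Lemma 2.** *There is $s_1$ such that $(e^\lambda)^{\cdot\cdot}\ge e^\lambda$ along every ray in $s\ge s_1$. Suppose a ray eventually stays in $s\ge s_1$ and off the axis. If $\lambda$ is bounded above on it, or if its optical length is finite, then it is lost and $\theta$ tends to a floor.*

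*Proof.* By (8), with flat derivatives and unit tangent $\mathbf t$,
$$(e^\lambda)^{\cdot\cdot}=e^\lambda\big[\,|\nabla\lambda|^2+\mathrm{Hess}\,\lambda(\mathbf t,\mathbf t)\big].$$
Away from the axis, the first term has order $e^{4Ns}$ by (5), while the second is $O(e^{2Ns})$.

Near $\theta=0$, put $G_0=N^2a_N^2$ and let $o(1)$ refer to $\theta\to0$, $s\to\infty$. The Hessian is at least $-(G_0+o(1))e^{2Ns}$. Since $\lambda$ is even in $\theta$ and $\gamma$ vanishes on the axis,
$$\lambda_\theta=-(G_0+o(1))\,\theta e^{2Ns},\qquad\lambda_s=-(2Na_N+o(1))e^{Ns}+O(\theta^2e^{2Ns}).\tag{12}$$
Use the first formula when $G_0\theta^2e^{2Ns}\ge4$, and the second otherwise. In both cases $|\nabla\lambda|^2\ge(4G_0+o(1))e^{2Ns}$. The other half-axis is treated in the same way, and the inequality follows.

Under either hypothesis, $e^\lambda$ must now decrease to zero, so $s\to\infty$. The angle $\chi$ from $-\nabla\lambda$ to $\mathbf t$ then satisfies $|\chi|\le\pi/2$. Away from the axis it obeys $\dot\chi=|\nabla\lambda|\sin\chi+O(1)$. Any fixed nonzero value of $|\chi|$ at large $s$ would grow past $\pi/2$ within a distance $O(e^{-2Ns})$. So $\chi\to0$ wherever $|\sin\theta|$ is bounded below, and there
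$$(\dot s,\dot\theta)=-\frac{(2Nf,\,f')}{G|\sin\theta|}+o(1).$$
Each angle with $f'\ne0$ can eventually be crossed in one direction only. Hence $\theta$ converges to a zero of $f'$. If the limit is off the axis, $s\to\infty$ forces $f<0$ and $\dot s\to1$, so the ray is lost.

It remains to exclude a limit on the axis, say $\theta\to0^+$. The momentum $p_\theta=e^\lambda\sin\alpha$ tends to zero, and $\dot p_\theta=e^\lambda\lambda_\theta<0$ by (12). Thus $p_\theta>0$ and $\theta$ increases, a contradiction. ∎

For the limit solution we work in a wedge $\mathcal W=\{\theta_M<\theta<\theta_W\}$, chosen as follows.

* For odd $N$, reverse the axis if necessary so that $a_N<0$. Take $\theta_M=0$, and $\theta_W$ slightly beyond the second zero of $u$. That zero is at most $\pi/2$.
* For even $N$, take $\theta_M=\pi/2$, and $\theta_W$ slightly before a local minimum of $u$ in $(\pi/2,\pi]$. Such a minimum exists unless $N=2$ and $a_2>0$, a case we exclude from now on.

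The closed half-line $\mathcal M=\{\theta=\theta_M\}$ is fixed by a reflection isometry. Along it $\lambda\to\infty$, and we enlarge $s_1$ so that $\lambda_s>0$ on $\mathcal M$ for $s\ge s_1$.

By (4) and the nondegeneracy of floors, $f'>0$ and $u'<0$ near $\theta_W$. Therefore
$$\lambda_\theta=r^{2N}f'-2r^Nu'>0\quad\text{near }\theta_W,\text{ for all }r>0.\tag{13}$$
By (8), a ray cannot touch this side of the wedge from within. The wedge contains a zero of $u$, and hence a floor.

Consider a lost ray from a point $O$, with no point conjugate to $O$. For large $s_0$ it crosses $s=s_0$ once, at some $\theta_0$ in the interior of $I_1$. The neighbouring rays from $O$ cross along an analytic curve $\alpha=A(\theta)$. We put $D=A-b$.

**Lemma 3.** *Let $O$ be either (A) a point of (2) on a half-axis along which $U\to-\infty$, or (B) the origin of (3). There is a simple lost ray from $O$, without conjugate points, for which $D$ changes sign from negative to positive at $\theta_0$. After leaving $O$, it stays off the axis in case (A) and inside $\mathcal W$ in case (B).*

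*Proof.* Let $d$ be the infimum of the optical lengths of paths from $O$ to $s=\infty$. In case (B), admit only paths in the closure of $\mathcal W$ and its mirror image. A path along a floor shows that $d<\infty$.

Shortest paths to the circles $s=T$ exist, have length at most $d$, and are rays. In case (B) they stay a fixed angle away from the outer sides, because by (13) truncating $\theta$ would shorten them. A limit of these rays as $T\to\infty$ cannot be continued beyond length $d$, so it is a minimizer. For the same reason, the set of minimizing directions is closed.

A minimizer cannot run along the symmetry line, which has infinite length. It cannot cross that line either, since reflecting its tail would give a minimizer with a corner. By Lemma 2 it is lost. Being minimizing, it is simple and free of conjugate points.

Choose a direction on the boundary of the minimizing set. Let $\Phi(\theta)$ be the length of the neighbouring ray up to $(s_0,\theta)$, plus $\ell(\theta)$. Then $\Phi$ has the minimum $d$ at $\theta_0$, and
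$$\Phi'=e^\lambda(\sin A-\sin b).$$
If $D\equiv0$, all the neighbours would be minimizers, contrary to our choice. So the zero of $D$ is isolated and has the stated sign change. ∎

### C. A loop through the origin

Lost rays leave every celestial sphere. To obtain the scale $\epsilon^{-1/N}$ we need an orbit of the limit solution that returns within a bounded region.

**Proposition.** *Unless $N=2$ and $a_2>0$, the limit solution has a ray that leaves the origin at an angle $\theta_1\in(0,\pi)$, $\theta_1\ne\pi/2$, and returns to the origin. Its neighbours on the two sides miss the origin on opposite sides.*

*Proof.* Label rays from the origin by their initial angle $\beta=\theta-\theta_M$. Call a ray an *arc* if it is simple and stays in $\mathcal W$ until it meets $\mathcal M$ away from the origin. Let $p$ be the value of $\cos\alpha$ at its endpoint. Let $\mathcal I$ be the open set of $\beta$ that give arcs with $p<0$. We will show that $\inf\mathcal I$ gives the required ray.

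*Step 1: neighbours of a lost ray.* Consider a simple lost ray in $\mathcal W$ with $\beta<\pi/2$. By (10), its neighbours are either lost or leave $\mathcal W$ near the origin. Those that are arcs have $p<0$. If the ray has a point conjugate to the origin, the two branches of each returning neighbour cross by (S), and no neighbour is an arc. No neighbour is an arc if $D\equiv0$ either.

In the remaining case $D$ has a zero of finite order $j$, and $\theta$ increases with $\beta$. By (S), the returning branch passes the origin on the side of $\mathcal M$ exactly when $\alpha^*>A(\theta^*)$. It then avoids the outgoing branch exactly when $\theta^*<\theta$, that is, when $D(\theta)<0$.

Apply (11) to the hairpin and to its reverse. Both $|\theta-\theta_0|$ and $|\alpha^*-b(\theta^*)|$ decay faster than any exponential in $T$. Hence $\theta^*-\theta_0$ has the sign of $D(\theta)$, and $|D(\theta^*)|\ge K^{-1}e^{-jT/\kappa}$. It follows that $\alpha^*-A(\theta^*)$ has the sign of $-D(\theta^*)$.

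Thus a neighbour can lie in $\mathcal I$ only if $D<0$ just below $\theta_0$. When that holds, every neighbour with smaller $\beta$ lies in $\mathcal I$.

The ray of Lemma 3 has $\beta<\pi/2$. This is clear for even $N$. For odd $N$, $f'$ and $\lambda_\theta$ are positive between the second zero of $u$ and $\theta_W$. A ray starting at or beyond that zero has increasing $\theta$ and cannot tend to a floor in $\mathcal W$. We conclude that $\mathcal I$ is nonempty, and that $\beta_1=\inf\mathcal I<\pi/2$.

*Step 2: the ray $\beta_1$ meets $\mathcal M$ again.* On an arc in $\mathcal I$, $\lambda$ has no interior maximum in $s>s_1$, by Lemma 2. If the endpoint lies in $s>s_1$, then $\dot\lambda=\lambda_sp<0$ there. So $\lambda\le K$ uniformly on these arcs. Rays with small $\beta$ follow $\mathcal M$ outwards until $\lambda>K$, which shows $\beta_1>0$.

Suppose the ray $\beta_1$ never meets $\mathcal M$ again. It is then simple, lies in $\mathcal W$, and has $\lambda\le K$. There are three possibilities.

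(i) *It eventually stays in $s\ge s_1$.* Then it is lost, by Lemma 2. Since $\mathcal I$ accumulates at $\beta_1$, Step 1 gives smaller elements of $\mathcal I$, which is impossible.

(ii) *It is bounded.* Its limit set contains a complete bounded ray $\Gamma$. This ray cannot meet the boundary of $\mathcal W$, so it stays a positive distance from the axis. Every segment of $\Gamma$ is a limit of mutually disjoint segments, so by (S) it has no conjugate points.

Lift $\Gamma$ to a complete null geodesic of (3). The symmetry $\varphi\to-\varphi$ makes the tidal matrix diagonal, and the vacuum equations make it trace-free. The transverse Jacobi equations in an affine parameter are therefore
$$J_1''=\Psi J_1,\qquad J_2''=-\Psi J_2 .$$
The axial Killing vector gives the positive solution $J_1=r\sin\theta\,e^{-U}$. The absence of conjugate points gives a positive solution $J_2$. Put $q_i=J_i'/J_i$. Then
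$$(q_1+q_2)'=-q_1^2-q_2^2\le-\tfrac12(q_1+q_2)^2$$
on the whole real line, which forces $q_1=q_2=0$.

So $\Gamma$ lies in a compact part of a level set of the nonconstant analytic function $\ln(r\sin\theta)-U$. Such a set is contained in a finite graph. As $\Gamma$ has infinite length, the level set contains a closed curve off the axis. But this function is harmonic in flat three-space away from the axis, and the maximum principle is violated.

(iii) *It makes excursions of unbounded height from $s=s_1$.* A subsequence of the excursions converges to a ray in $s\ge s_1$, which is lost by Lemma 2. The ray $\beta_1$ therefore contains infinitely many hairpins with $T\to\infty$. Applying Lemma 1 with $\delta/3$, we may take them inside $I_1$. Nearby arcs of $\mathcal I$ then contain arbitrarily many hairpins whose tips have total curvature at least $\pi/2$.

Let $\Omega$ be the disc bounded by such an arc and by $\mathcal M$. By Lemma 1(c), the lost ray from each apex goes to infinity without meeting $\partial\Omega$ again, so it lies outside $\Omega$. The tips lie on the other side of the arc and contain no part of it. They are therefore disjoint subsets of $\Omega$.

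By Gauss–Bonnet, the total curvature of $\Omega$ is the sum of its two corner angles, which is at most $2\pi$. Negative curvature is confined to a fixed compact set. The number of tips is therefore bounded, a contradiction.

*Step 3: return at the origin.* Suppose the ray $\beta_1$ first meets $\mathcal M$ at the origin, and let its reverse be the ray $\bar\beta$. A neighbour that passes the origin on the side of $\mathcal M$ is simple exactly when $\bar\beta<\beta_1$. This inequality must hold, because $\mathcal I$ accumulates at $\beta_1$.

All such neighbours then lie in $\mathcal I$, since $\bar\beta<\pi/2$. So they occur above $\beta_1$ and not below it. The signed distance by which a ray misses the origin is analytic in $\beta$, and it therefore changes sign. This proves the proposition in this case.

*Step 4: return away from the origin.* Otherwise all nearby rays are arcs, and the analytic function $p(\beta)$ changes sign at $\beta_1$. The ray $\beta_1$ crosses $\mathcal M$ perpendicularly and, by symmetry, continues to the origin.

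The endpoints $(s,p)$ of the arcs form a regular analytic curve $\mathcal C$ that crosses $p=0$. The data that continue to the origin form its image $\bar{\mathcal C}$ under $p\to-p$. Unless the two curves coincide, their four half-branches alternate around the common point. Then $\mathcal C$ crosses $\bar{\mathcal C}$, which is the assertion.

Suppose they coincide. All rays near $\beta_1$ are then loops, and the first variation formula shows that they have a common length $L$. Let $(\beta_2,\beta_1]$ be the maximal interval of loops of length $L$ that consist of an arc followed by a segment in the mirror wedge. We have $\beta_2>0$, since $\mathcal M$ has infinite length.

If the ray $\beta_2$ did not meet $\mathcal M$ again, it would have finite length and be lost. If it were lost, or first met $\mathcal M$ at the origin, the arcs just above it would have $p<0$, as in Steps 1 and 3. That contradicts the definition of $\beta_1$. So it is an arc, ending at a point $z\ne0$.

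The second segments of the loops, reflected and reversed, are rays from the origin in $\mathcal W$. They have length below $L$ and end near $z$. Their limit cannot be lost, since neighbours of a lost ray leave $\mathcal W$ only near the origin. The ray $\beta_2$ is thus a loop of the same kind. By analyticity so are its neighbours, contradicting maximality. ∎

## VI. Multiple shadows

**Theorem 1.** *Let $a_n=\epsilon\hat a_n$, where $\hat a_1,\dots,\hat a_N$ satisfy the balance condition and $\hat a_N\ne0$. If $N=2$, assume $\hat a_2<0$. There are constants $0<c<C$, depending only on the $\hat a_n$, with the following property. For every observer outside the horizon there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$:*

*(i) if $x_{cs}\le c\,\epsilon^{-1/N}$, the shadow is a topological disc;*

*(ii) if $x_{cs}\ge C\epsilon^{-1/N}$, the shadow has infinitely many connected components.*

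*Proof.* In case (i) the celestial sphere lies inside $\Sigma$. Every ray on the escaping side of $\mathcal E$ reaches $\Sigma$, and the rays on $\mathcal E$ never fall in. Only the primary shadow remains.

For (ii), take the loop of the Proposition and let $C$ exceed its largest radius. Decrease $c$ so that the limit rays from the origin cross $\Sigma$ along a closed graph $\mathcal C_0$ over $\theta$. Let $\Theta_1$ be the polar angle at which the loop first crosses $\Sigma$, and let $\tau_1$ be its length between the first and last crossings.

*An isolated part of the shadow.* Consider a shadow ray that reaches $\Sigma$. Its first and last crossings are transversal by (7). So the first polar angle $\Theta$, and the rescaled length $\tau$ between these crossings, are continuous on the shadow outside its primary component.

Let $\mathcal B$ be a small rectangle centred at $(\Theta_1,\tau_1)$. For small $\epsilon$, no shadow ray has $(\Theta,\tau)\in\partial\mathcal B$. Otherwise (M), applied at both ends as $\epsilon\to0$, would give a loop of the limit solution with data on $\partial\mathcal B$. After a rotation about the axis it would be a neighbour of our loop, contradicting the Proposition. Hence the set $\mathcal D$ of shadow directions with $(\Theta,\tau)\in\mathcal B$ is a union of components of the shadow.

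*Rays in $\mathcal D$.* In a meridional plane through the observer, let the direction approach $\mathcal E$ from the escaping side. The ray circles the photon sphere more and more often, so its lifted angle $\theta$ on $\Sigma$ diverges. By (M), its data on $\Sigma$ run infinitely often along a thin neighbourhood of a short arc of $\mathcal C_0$ centred on the loop.

Follow one such passage around the loop to the final crossing of $\Sigma$. By the Proposition, its two ends arrive on opposite sides of the reversed curve $\mathcal C_0$, at a distance bounded below as $\epsilon\to0$.

Meridional rays that cross $x=X$ radially inwards fall into the black hole. By (M), their data on $\Sigma$ form a closed curve that winds once around and lies within $o(1)$ of the reversed $\mathcal C_0$. Every passage must intersect this curve. The rays so obtained stay inside the celestial sphere. Thus $\mathcal D$ contains directions tending to $\mathcal E$, for which the number $n$ of equatorial crossings before $x=X$ tends to infinity.

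*Counting components.* Take a thin collar on the escaping side of $\mathcal E$. Its rays follow the stable and then the unstable manifold until they reach $x=X$. For small $\epsilon$ and a thin enough collar,
$$\mathcal L=\big(p_\theta^2+\eta^2/\sin^2\theta\big)^{1/2}$$
stays as close to $3\sqrt3$ as we wish during this time.

By (9), $\theta$ changes by $O(1/X+c^N)$ between $x=X$ and $\Sigma$. Also $\Theta_1\to\theta_1$ as $c\to0$. Fix $c$ and $\mathcal B$ small and $X$ large, before choosing $\epsilon_0$. The rays of $\mathcal D$ in the collar then have $\sin\theta\le\frac12(1+\sin\theta_1)<1$ at $x=X$.

Since $|\eta|\le\mathcal L\sin\theta$ there and $\eta$ is conserved, $p_\theta^2=\mathcal L^2-\eta^2$ is bounded away from zero at every earlier equatorial crossing. The crossings are uniformly transversal. So $n$ is locally constant on the part of $\mathcal D$ in the collar, and bounded on its outer rim, where the lengths up to $x=X$ are bounded.

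A component of $\mathcal D$ containing a collar direction with larger $n$ cannot reach the rim, and $n$ is constant on it. Since $n$ is unbounded, there are infinitely many components. ∎

Let us compare this with (1) for $a_2=-\epsilon$. On the equator
$$h=\sqrt{(x+1)^3/(x-1)}\;e^{-\epsilon(x^2-1)}.$$
This rises from $\eta_1\simeq3\sqrt3$ at the inner light ring to a maximum at $x\simeq(2\epsilon)^{-1/2}$. Condition (1) requires $h(x_{cs})\le\eta_1$ beyond the maximum, and therefore
$$\epsilon x_{cs}^2\ge\tfrac12\ln(1/\epsilon)-O(1).$$
When $\epsilon x_{cs}^2$ lies between $C^2$ and this bound, no impact parameter satisfies (1), yet the shadow already has infinitely many components. For weak fields, scattering from the forbidden region is therefore not the first mechanism to act.

The valleys also produce multiple shadows when the field is strong.

**Theorem 2.** *Let the moments be balanced and of any size, with $N$ odd or $a_N<0$. Place the observer at $1<x_o\le x_-$ on a half-axis along which $U\to-\infty$. Then the shadow is disconnected for every sufficiently large $x_{cs}$. For each such $x_{cs}$, it remains disconnected for all nearby observers.*

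*Proof.* The lost ray of Lemma 3 leaves the observer outwards, since it would otherwise fall in. It does not lie along the axis. Rotating it about the axis gives a circle on the sky whose rays cross every celestial sphere.

The zero of $D$ is isolated, so the neighbours on both sides of this circle are reflected. By (10), sufficiently close neighbours come back past the observer moving inwards, and they fall in. Fix one on each side. Once $x_{cs}$ exceeds their largest radii, the circle separates two parts of the shadow. Passing beyond $x_{cs}$ and falling in without reaching it are both open conditions, which gives the last statement. ∎

Theorem 2 includes every negative quadrupole and every octupole.

## VII. Conclusion

For a weak distortion of order $N$, the shadow changes from a single disc to infinitely many components when the celestial sphere reaches a radius of order $\epsilon^{-1/N}$. This establishes the conjecture of [14] for weak distortions of finite order, with the exception of the positive quadrupole, which [14] also sets aside. For weak octupoles and a large enough celestial sphere, it answers the question of [11] about further images.

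The lower bound shows that the conjecture needs a qualification. If the external potential stays small throughout the celestial sphere, there is only one shadow. The extra images require the vacuum solution to hold out to where that potential is of order one.

The constants $C$ and $\epsilon_0$ come from compactness arguments and are not explicit. We have not determined whether part (ii) of Theorem 1 holds for a positive quadrupole. For strong fields we have proved only that there are at least two components, for observers near the axis and the horizon.

## Appendix: Photon motion in a valley

We prove Lemma 1. Put $E=e^{2Ns}$. By (5) and (6), there are constants $0<c_1<c_2$ such that, for $\theta\in I_3$ and $s\ge s_0$,
$$c_1E\le-\lambda_s\le c_2E,\qquad c_1E\le-\Delta\lambda\le c_2E .$$
Moreover $(\theta-\theta_v)\lambda_\theta>0$ for $\delta\le|\theta-\theta_v|\le3\delta$. We enlarge $s_0$ whenever needed.

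**Confinement.** Where $\dot s=0$, (8) gives $\ddot s=\lambda_s<0$. So $s$ has only strict maxima along a ray, and cannot tend to a finite limit within the valley.

An outgoing ray that leaves $I_1$ towards larger $\theta$ has $\dot\alpha>0$ and $\dot\alpha\ge c_1E\dot\theta$. It therefore turns back before leaving $I_2$, and likewise on the other side. A ray that is outgoing forever stays in $I_1$ and has $s\to\infty$.

**Existence and analyticity.** Put $V=\lambda_\theta/\lambda_s$ and $v=\tan\alpha-V$. Outgoing rays obey
$$\frac{d\theta}{ds}=V+v,\qquad\frac{dv}{ds}=Zv-H,$$
where $Z=-\lambda_s[1+(V+v)^2]$ and $H=V_s+V_\theta(V+v)$. Uniformly for complex $\theta$ near $\theta_v$,
$$V\to\frac{f'}{2Nf}=-\mu_0(\theta-\theta_v)+O\big((\theta-\theta_v)^2\big),\qquad\mu_0>0 .$$
Take a continuous complex function $v$ with $\sup|v|<\mu_0\delta$. The first equation preserves the disc $|\theta-\theta_v|<2\delta$. In that disc $H$ is bounded and $\mathrm{Re}\,Z\ge c_1E/2$. The map
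$$v\mapsto\int_s^\infty\exp\Big(-\int_s^{s'}Z\Big)H(s')\,ds'$$
is holomorphic in $v$ and $\theta(s_0)$, and its values have norm $O(e^{-2Ns_0})$.

By Cauchy's estimate it is a contraction on the ball of half the radius. Its fixed point is holomorphic in $\theta(s_0)$ and real for real data. This gives an analytic family of lost rays. Their slopes are bounded, so their lengths are finite.

**Two neighbouring branches.** Take two graphs $\theta_1(s)<\theta_2(s)$ in $I_3$, both oriented outwards. Let $m$ and $k$ be the averages of $-\lambda_s$ and $-\Delta\lambda$ between them, and put
$$w=\theta_2-\theta_1,\qquad F=\alpha_1-\alpha_2-\int_{\theta_1}^{\theta_2}\lambda_s\,d\theta=\alpha_1-\alpha_2+mw .$$
Equation (8) gives exactly
$$\frac{dw}{ds}=\mu\,(mw-F),\qquad\frac{dF}{ds}=kw,\qquad\mu=\frac{\tan\alpha_2-\tan\alpha_1}{\alpha_2-\alpha_1}\ge1.\tag{A1}$$
For $Y=F/w$ this becomes
$$\frac{dY}{ds}=k-\mu Y(m-Y).\tag{A2}$$

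Suppose the rays start from one point at $s_0$, with $\alpha_2-\alpha_1=\zeta>0$. Then $Y$ starts at $-\infty$. It cannot reach $c_1E/2$, where the right side of (A2) is negative. Hence $dw/ds\ge c_1Ew/2$, and the rays never meet again while both are outgoing.

On $[s_0,s_0+1]$, either $F\le-\zeta/2$ throughout or $\int kw\,ds\ge\zeta/2$. Both cases give $w(s_0+1)\ge\zeta/K$. If both rays are outgoing up to $T\geq s_0+1$, then
$$6\delta\ge w(T)\ge K^{-1}\zeta\exp\big(c_1e^{2NT}/(4N)\big).$$
This proves the uniqueness of $b$ and the second estimate in (11).

Turning towards larger or smaller $\theta$ are open conditions, and they occur for $\alpha$ near $\pm\pi/2$. The sense of turning is therefore the sign of $\alpha-b$.

Lost rays do not cross each other. In the integrated first variation of their length up to $s=T$, the outer endpoint therefore contributes at most $2\delta\max_{I_1}e^{\lambda(T,\cdot)}$, which tends to zero. This gives $\ell'=-e^\lambda\sin b$.

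**Hairpins.** For the two branches of a hairpin, $w(T)=0$ and $F(T)=\pi$. The variable $Q=Ew/F$ obeys
$$\frac{dQ}{ds}=2NQ+\mu\,(mQ-E)-\frac kE\,Q^2,\qquad\frac{d\ln F}{ds}=\frac kE\,Q .$$
The first derivative is positive at $Q=2/c_1$, and is below $-1/c_2$ for $0\le Q\le1/(2c_2)$. Integrating downwards from $T$, we get $0<Q\le2/c_1$ for $s<T$, and $Q\ge1/(2c_2)$ for $s\le T-1$.

It follows that $0<F\le\pi$ and $0<w\le2\pi/(c_1E)<\delta$. So the returning branch stays in $I_3$ and does not cross the outgoing one. With $\kappa=c_1/(2c_2)$ we also have
$$\pi e^{-(T-s)/\kappa}\le F(s)\le\pi e^{-\kappa(T-1-s)}.$$
Together with the bounds on $Q$, this gives (10) and the first estimate in (11). By (A1), the total curvature of the tip is $\pi-F(s_0+1)$, which tends to $\pi$.

**No nested hairpins.** Suppose one hairpin encloses a disjoint one, whose apex is at $T\ge s_0+1$. Number the four branches in order of $\theta$. Since $F$ is additive, $F_{23}(T)=\pi$ and $F_{14}(T)\le\pi$ imply that $F_{12}(T)\le0$ or $F_{34}(T)\le0$.

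For that pair, (A1) gives $F\le0$ on all of $[T-1,T]$. Then (A2) gives $dY/ds\ge k+Y^2$. For $k>\pi^2$, no solution of this inequality stays finite on a unit interval. Nesting is therefore impossible. A disjoint segment entering a tip would form a nested hairpin, so there is none.

Finally, suppose a disjoint segment meets the lost ray $\Lambda$ issuing from the apex. It is not lost, so it turns at a greater height. Each of its two branches, oriented outwards, meets $\Lambda$ at most once. They cannot both cross $\Lambda$ below their apex, for they would cross in the same direction and so turn in the same sense.

Below the meeting point the branches therefore lie on opposite sides of $\Lambda$, and then on opposite sides of the original hairpin. The bound $w<\delta$ keeps them in $I_2$. This is again a nested pair, and (c) follows. ∎

## References

[1] Event Horizon Telescope Collaboration, Astrophys. J. Lett. 875, L1 (2019).

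[2] A. Yumoto, D. Nitta, T. Chiba, N. Sugiyama, "Shadows of multi-black holes: analytic exploration", Phys. Rev. D 86, 103001 (2012).

[3] J. O. Shipley, S. R. Dolan, "Binary black hole shadows, chaotic scattering and the Cantor set", Class. Quant. Grav. 33, 175001 (2016).

[4] P. V. P. Cunha, C. A. R. Herdeiro, E. Radu, H. F. Runarsson, "Shadows of Kerr black holes with scalar hair", Phys. Rev. Lett. 115, 211102 (2015).

[5] M. Wang et al., "Shadow of a Schwarzschild black hole surrounded by a Bach-Weyl ring", arXiv:1904.12423.

[6] H. C. D. Lima Junior, P. V. P. Cunha, C. A. R. Herdeiro, L. C. B. Crispino, "Shadows and lensing of black holes immersed in strong magnetic fields", arXiv:2104.09577.

[7] M. Wang, S. Chen, J. Jing, "Chaotic shadows of black holes: a short review", arXiv:2205.05855.

[8] M. Kluitenberg, D. Roest, M. Seri, "Chaotic light scattering around extremal black holes", arXiv:2211.06880.

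[9] R. Geroch, J. B. Hartle, "Distorted black holes", J. Math. Phys. 23, 680 (1982).

[10] N. Bretón, T. Denisova, V. Manko, "A Kerr black hole in the external gravitational field", Phys. Lett. A 230, 7 (1997).

[11] S. Abdolrahimi, R. B. Mann, C. Tzounis, "Distorted local shadows", Phys. Rev. D 91, 084052 (2015); "Double images from a single black hole", Phys. Rev. D 92, 124011 (2015).

[12] A. A. Shoom, "Metamorphoses of a photon sphere", Phys. Rev. D 96, 084056 (2017).

[13] M. Wang et al., "The surface geometry and shadow of a Schwarzschild black hole with halo", arXiv:2112.04170.

[14] J. Grover, J. Kunz, P. Nedkova, A. Wittig, S. Yazadjiev, "Multiple shadows from distorted static black holes", arXiv:1802.03062.

[15] J. Grover, A. Wittig, "Black hole shadows and invariant phase space structures", Phys. Rev. D 96, 024045 (2017).

[16] N. Fenichel, Indiana Univ. Math. J. 21, 193 (1971); M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977).

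[17] J. Wunsch, M. Zworski, "Resolvent estimates for normally hyperbolic trapped sets", Ann. Henri Poincaré 12, 1349 (2011).

[18] G. W. Gibbons, M. C. Werner, "Applications of the Gauss–Bonnet theorem to gravitational lensing", Class. Quant. Grav. 25, 235009 (2008).

[19] S. W. Hawking, R. Penrose, "The singularities of gravitational collapse and cosmology", Proc. R. Soc. Lond. A 314, 529 (1970).

[20] J. S. W. Lamb, J. A. G. Roberts, "Time-reversal symmetry in dynamical systems: a survey", Physica D 112, 1 (1998).
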